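# Baryonic $b\to c$ tensor form factors from the vector and axial-vector form factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** The tensor form factors of the sextet transitions $\Sigma_b\to\Sigma_c$, $\Xi_b'\to\Xi_c'$ and $\Omega_b\to\Omega_c$ have so far been obtained from heavy-quark symmetry or from a quark model. We show that in QCD all four are fixed, at each $q^2$, by the four vector and axial-vector form factors that enter decays to light leptons. The relations contain no Isgur–Wise function and hold to all orders in $\alpha_s$. Their remainder is $O(\Lambda^2/m_bm_c)$: the first-order power corrections are included, and no pure $1/m_c^n$ error is left. The same formulas cover the anti-triplet, and they extend to the spin-$3/2$ sextet final states. We give the coefficients in closed form at one loop and compare with light-front and lattice results.

## I. Introduction

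Semileptonic decays of bottom hadrons provide some of the most direct tests of lepton flavor universality. The measured ratios $R(D^{(*)})$ lie above their standard model (SM) values [1], and a tensor interaction is one of the new physics (NP) explanations under study. Such an interaction also acts in bottom baryon decays, where its analysis requires the tensor form factors.

Liu, Wang and Xing [2] computed these form factors for three anti-triplet and six sextet transitions in a light-front quark–diquark model. They worked at $q^2\le0$ and extrapolated into the physical region. For $\Lambda_b\to\Lambda_c$ much more is known, both from lattice QCD [3,4] and from heavy quark effective theory (HQET) through second order [5–7].

For the sextet, the symmetry limit is known [8], as are the $1/m_c$ corrections to the SM currents [9]. The SM form factors have also been computed in quark models and sum rules [10]. Apart from Ref. [2], we know of no treatment of the sextet tensor form factors beyond the symmetry limit. That limit is a poor approximation, since the expansion parameter $\bar\Lambda/2m_c$ is about $0.46$ for $\Omega_c$.

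Relating tensor to vector matrix elements is an old idea. Isgur and Wise did so for a static $b$ quark [11]. Grinstein and Pirjol added the $1/m_b$ terms for mesons, at the price of new form factors [12]. Tanaka and Watanabe used the equations of motion for $B\to D^{(*)}$ and dropped the unknown power corrections [13]. Relations among the SM form factors of $\Lambda_b\to\Lambda_c$ that hold to all orders in $\alpha_s$ were found in Refs. [14,15].

In this work we show that for the sextet only one unknown function separates the tensor from the SM matrix elements at first order, and that this function is itself fixed by two SM form factors. Eliminating it gives our main result, Eq. (20). Its remainder is $O(\Lambda^2/m_bm_c)$ throughout the physical region, where $\Lambda$ is a hadronic scale. For the anti-triplet the function vanishes, and the relations can already be deduced from Refs. [6,7] at the orders considered there. The new results concern the sextet.

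Section II gives the definitions and the standard HQET results that we use. The relations are derived in Section III and evaluated in Section IV. A summary follows.

## II. Theoretical framework

We consider the transitions

$$
\bar 3\to\bar 3:\ \ \Lambda_b\to\Lambda_c,\ \ \Xi_b\to\Xi_c;\qquad 6\to6:\ \ \Sigma_b\to\Sigma_c,\ \ \Xi_b'\to\Xi_c',\ \ \Omega_b\to\Omega_c ,
$$

in all charge states. Light-flavor $SU(3)$ symmetry is not assumed. The baryon momenta are $P=Mv$ and $P'=M'v'$. We write $q=P-P'$, $w=v\cdot v'$ and

$$
M_\pm=M\pm M',\qquad s_\pm=M_\pm^2-q^2=2MM'(w\pm1),\qquad N^\mu=(P+P')^\mu-\frac{M_+M_-}{q^2}q^\mu .\tag{1}
$$

Then $N\cdot q=0$ and $N^2=-s_+s_-/q^2$. On a vector, the subscript $\perp$ denotes the part orthogonal to both $v$ and $v'$.

Let $V^\mu$, $A^\mu$, $T^\mu$ and $T_5^\mu$ be the matrix elements of $\bar c\gamma^\mu b$, $\bar c\gamma^\mu\gamma_5b$, $\bar c\,i\sigma^{\mu\nu}q_\nu b$ and $\bar c\,i\sigma^{\mu\nu}q_\nu\gamma_5b$. The helicity form factors [16] are defined by

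$$
\begin{aligned}
V^\mu&=\bar u'\Big[F_0\frac{M_-}{q^2}q^\mu+F_+\frac{M_+}{s_+}N^\mu+F_\perp\gamma_\perp^\mu\Big]u,\\
A^\mu&=\bar u'\Big[-G_0\frac{M_+}{q^2}q^\mu-G_+\frac{M_-}{s_-}N^\mu+G_\perp\gamma_\perp^\mu\Big]\gamma_5u,\\
T^\mu&=\bar u'\Big[-H_+\frac{q^2}{s_+}N^\mu-H_\perp M_+\gamma_\perp^\mu\Big]u,\\
T_5^\mu&=\bar u'\Big[-H^5_+\frac{q^2}{s_-}N^\mu+H^5_\perp M_-\gamma_\perp^\mu\Big]\gamma_5u .
\end{aligned}\tag{2}
$$

All ten equal one for a pointlike fermion. Only $F_+$, $F_\perp$, $G_+$ and $G_\perp$ contribute to SM decays with massless leptons.

Reference [2] uses instead

$$
\langle\mathcal B'|\bar c\,i\sigma^{\mu\nu}b|\mathcal B\rangle=\bar u'\big[f_1\,i\sigma^{\mu\nu}+f_2\gamma^{[\mu}v^{\nu]}+f_3\gamma^{[\mu}v'^{\nu]}+f_4v^{[\mu}v'^{\nu]}\big]u,\tag{3}
$$

with $a^{[\mu}b^{\nu]}=a^\mu b^\nu-a^\nu b^\mu$. The two bases are related by (see Eq. (2.14) of Ref. [4])

$$
\begin{aligned}
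H_+^5&=f_1, & H^5_\perp&=f_1-(w-1)\frac{M'f_2+Mf_3}{M_-},\\
H_+&=f_1-f_2+f_3+(w+1)f_4,\quad & H_\perp&=H^5_\perp-\frac{q^2}{M_+M_-}(f_2+f_3).
\end{aligned}\tag{4}
$$

The SM form factors $F_i$ and $G_i$ of Ref. [2] multiply $\gamma^\mu$, $i\sigma^{\mu\nu}q_\nu/M$ and $q^\mu/M$. The Gordon identities give

$$
\begin{gathered}
F_+=F_1-\frac{q^2F_2}{MM_+},\qquad F_\perp=F_1-\frac{M_+}{M}F_2,\qquad F_0=F_1+\frac{q^2F_3}{MM_-},\\
G_+=G_1+\frac{q^2G_2}{MM_-},\qquad G_\perp=G_1+\frac{M_-}{M}G_2 .
\end{gathered}\tag{5}
$$

Let $\bar\Lambda$ be the energy of the light degrees of freedom. We set $m_b=M-\bar\Lambda$ and $m_c=M'-\bar\Lambda$. These differ from the pole masses by $O(\Lambda^2/m_Q)$, which is a second-order effect. We also define

$$
m_\pm=m_b\pm m_c,\qquad \hat s_\pm=m_\pm^2-q^2,\qquad \chi=\frac{m_+}{M_+},\qquad \eta=\sqrt{\frac{\hat s_+}{s_+}},\qquad z=\frac{m_c}{m_b}.\tag{6}
$$

Note that $m_-=M_-$ and $\hat s_-=s_-$.

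A hatted form factor, such as $\hat F_+$, is that of Eq. (2) for on-shell quarks of masses $m_b$ and $m_c$ at the same $q^2$. The infrared divergence is a factor common to all currents. Once it is subtracted, the hatted form factors are HQET Wilson coefficients. Our results involve only their ratios, which are infrared finite. In particular we need

$$
R_\lambda=\frac{\hat H_\lambda}{\hat F_\lambda},\quad R^5_\lambda=\frac{\hat H^5_\lambda}{\hat G_\lambda}\quad(\lambda=+,\perp),\qquad
\omega=R_\perp-\frac{q^2}{m_+^2}R_+,\qquad \omega_5=R_\perp^5-\frac{q^2}{m_-^2}R^5_+ .\tag{7}
$$

Two published matching results are used. Both hold to all orders in $\alpha_s$.

The first is the expansion of a heavy-to-heavy current through first order in $1/m_b$ and $1/m_c$. Let $h$ and $h'$ be the HQET fields of velocities $v$ and $v'$, and let $k=iD$ and $k'=-i\overleftarrow D$. For a Dirac matrix $O(p,p')$, define

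$$
[O]=\Big\langle\mathcal B'\Big|\,\bar h'\Big(1+\frac{\not{k}'}{2m_c}\Big)\,O(m_bv+k,\;m_cv'+k')\,\Big(1+\frac{\not{k}}{2m_b}\Big)h\,\Big|\mathcal B\Big\rangle .\tag{8}
$$

This is expanded to first order, and insertions of the $1/m_Q$ Lagrangian are included in the leading term. Reparametrization invariance [17] implies that the matrix element of a QCD current equals $[O]$, where $O$ is its on-shell quark vertex with coefficients taken at the hadronic $q^2$. This is Eqs. (1)–(3) of Ref. [15], applied to the tensor current in Ref. [6]. The Lagrangian insertions will not have to be evaluated.

The second is the expansion in $1/m_b$ alone, with the charm quark kept as a QCD field [18]:

$$
\begin{aligned}
\bar c\gamma^\mu b&=C_1\bar c\gamma^\mu h+C_2v^\mu\bar ch+O(1/m_b),\\
\bar c\gamma^\mu\gamma_5b&=C_1\bar c\gamma^\mu\gamma_5h-C_2v^\mu\bar c\gamma_5h+O(1/m_b),\\
\bar c\sigma^{\mu\nu}b&=C_T\,\bar c\sigma^{\mu\nu}h+O(1/m_b).
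\end{aligned}\tag{9}
$$

All order estimates below are taken at fixed $w$ and up to logarithms of the masses.

## III. Form factors

We first work through first order in $1/m_Q$, for $0<q^2<M_-^2$. In the terms of Eq. (8) linear in $k$ or $k'$, the equations of motion and translation invariance give

$$
v\cdot k=0,\qquad v'\cdot k'=0,\qquad k-k'=\bar\Lambda(v-v').
$$

These conditions turn the components of $k$ and $k'$ in the $(v,v')$ plane into numbers, and they imply $k'_\perp=k_\perp$. The quark momenta $p=m_bv+k$ and $p'=m_cv'+k'$ therefore obey $p-p'=q$, $p^2=m_b^2$ and $p'^2=m_c^2$ at this order. The Dirac equation holds as well, because

$$
(\not{p}-m_b)\Big(1+\frac{\not{k}}{2m_b}\Big)h=v\cdot k\,h=0,
$$

and similarly for the charm quark. Hence any identity between on-shell quark spinors is valid inside $[\,\cdot\,]$.

The quark analogue of $N$ is $n=p+p'-m_+m_-q/q^2$. It satisfies $n\cdot q=0$ and $n^2=-\hat s_+s_-/q^2$. Its part in the $(v,v')$ plane is thus parallel to $N$, and

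$$
n^\mu=\eta N^\mu+2k_\perp^\mu .\tag{10}
$$

The quark analogues of $\gamma_\perp^\mu$ and $\gamma^\mu_\perp\gamma_5$ are

$$
E^\mu=\gamma^\mu-\frac{m_-}{q^2}q^\mu-\frac{m_+}{\hat s_+}n^\mu,\qquad
E_5^\mu=\Big(\gamma^\mu+\frac{m_+}{q^2}q^\mu+\frac{m_-}{s_-}n^\mu\Big)\gamma_5 .
$$

Between on-shell spinors both are orthogonal to $q$ and to $n$. Omitting terms proportional to $q^\mu$, the first matching result reads

$$
\begin{aligned}
V^\mu&=\hat F_+\frac{m_+}{\hat s_+}[n^\mu]+\hat F_\perp[E^\mu], &
T^\mu&=-\hat H_+\frac{q^2}{\hat s_+}[n^\mu]-\hat H_\perp m_+[E^\mu],\\
A^\mu&=-\hat G_+\frac{m_-}{s_-}[n^\mu\gamma_5]+\hat G_\perp[E_5^\mu],\quad &
T_5^\mu&=-\hat H^5_+\frac{q^2}{s_-}[n^\mu\gamma_5]+\hat H^5_\perp m_-[E_5^\mu].
\end{aligned}\tag{11}
$$

Each tensor current is built from the same two objects as its SM partner.

Write $\langle\Gamma k_\perp^\mu\rangle=\langle\mathcal B'|\bar h'\Gamma\,iD_\perp^\mu h|\mathcal B\rangle$. Equation (10), together with $n\cdot E=n\cdot E_5=0$, gives

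$$
\begin{aligned}
[n^\mu]_\perp&=2\langle k_\perp^\mu\rangle, & N\cdot[E]&=-\frac2\eta\langle\not{k}_\perp\rangle,\\
[n^\mu\gamma_5]_\perp&=2\langle\gamma_5k_\perp^\mu\rangle,\qquad & N\cdot[E_5]&=-\frac2\eta\langle\not{k}_\perp\gamma_5\rangle .
\end{aligned}\tag{12}
$$

We now eliminate $[E]$ and $[E_5]$ from the transverse components of Eq. (11). From the components along $N$ we eliminate $[n]$ and $[n\gamma_5]$. The result is

$$
\begin{aligned}
T_\perp^\mu&=-m_+R_\perp V_\perp^\mu+\frac{2m_+^2}{\hat s_+}\,\omega\hat F_+\langle k_\perp^\mu\rangle,\\
N\cdot T&=-\frac{q^2}{m_+}R_+\,N\cdot V+\frac{2m_+}{\eta}\,\omega\hat F_\perp\langle\not{k}_\perp\rangle,\\
T_{5\perp}^\mu&=m_-R^5_\perp A_\perp^\mu+\frac{2m_-^2}{s_-}\,\omega_5\hat G_+\langle\gamma_5k_\perp^\mu\rangle,\\
N\cdot T_5&=\frac{q^2}{m_-}R^5_+\,N\cdot A-\frac{2m_-}{\eta}\,\omega_5\hat G_\perp\langle\not{k}_\perp\gamma_5\rangle .
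\end{aligned}\tag{13}
$$

The leading Isgur–Wise functions and all kinetic and chromomagnetic corrections are now contained in $V$ and $A$. The baryon spins have not yet been used.

It remains to find $\langle\Gamma k_\perp^\lambda\rangle$, which is needed only in the symmetry limit. For the anti-triplet it equals $\bar u'\Gamma u$ times a vector built from $v$ and $v'$. Such a vector has no transverse part, so the matrix element vanishes.

For the sextet the light degrees of freedom have $j^P=1^+$. The states are represented by [8]

$$
B_\nu=\tfrac1{\sqrt3}(\gamma_\nu+v_\nu)\gamma_5u\quad(J=\tfrac12),\qquad B_\nu=u_\nu\quad(J=\tfrac32),
$$

with $v\cdot B=0$. Spin symmetry gives $\langle\Gamma k_\perp^\lambda\rangle=\bar B'_\mu\Gamma B_\nu X^{\mu\nu\lambda}$. By parity, $X$ is built from the metric, $v$ and $v'$. The transverse index must sit on the metric, so

$$
X^{\mu\nu\lambda}=\kappa_1g_\perp^{\mu\lambda}v'^\nu+\kappa_2\,g_\perp^{\nu\lambda}v^\mu .
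$$

Hermitian conjugation, heavy-flavor symmetry and $k_\perp'=k_\perp$ imply $X^{\mu\nu\lambda}(v,v')^*=X^{\nu\mu\lambda}(v',v)$, that is, $\kappa_1^*=\kappa_2$. Time reversal makes both functions real. This is the usual argument against second-class form factors [19], and it leaves a single function $\kappa(w)$:

$$
\langle\Gamma k_\perp^\lambda\rangle=\kappa\,\bar B'_\mu\Gamma B_\nu\big(g_\perp^{\mu\lambda}v'^\nu+g_\perp^{\nu\lambda}v^\mu\big).\tag{14}
$$

For two spin-$1/2$ baryons, Eq. (14) is

$$
\langle\Gamma k_\perp^\lambda\rangle=-\frac\kappa3\,\bar u'\gamma_5\big[\gamma_\perp^\lambda\Gamma(\not{v}'+w)+(\not{v}+w)\Gamma\gamma_\perp^\lambda\big]\gamma_5u .
$$

Using $\gamma_\perp^\lambda\gamma_{\perp\lambda}=2$ and the Dirac equations, we find

$$
\langle k_\perp^\lambda\rangle=\tfrac23(w+1)\kappa\,\bar u'\gamma_\perp^\lambda u,\qquad
\langle\not{k}_\perp\rangle=-\tfrac43(w-1)\kappa\,\bar u'u,\qquad
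\langle\gamma_5k_\perp^\lambda\rangle=\langle\not{k}_\perp\gamma_5\rangle=0 .\tag{15}
$$

With $\kappa=0$ these formulas also describe the anti-triplet.

Next we express $\kappa$ through SM form factors. Since $\langle\gamma_5k_\perp^\lambda\rangle=0$, the transverse part of $A^\mu$ in Eq. (11) gives

$$
[\gamma_\perp^\mu\gamma_5]=\frac{G_\perp}{\hat G_\perp}\,\bar u'\gamma_\perp^\mu\gamma_5u .\tag{16}
$$

Let $\gamma^{\mu\alpha\beta}$ be the antisymmetrized product of three Dirac matrices. Between on-shell spinors,

$$
\gamma^{\mu\alpha\beta}p_\alpha p'_\beta=(m_bm_c+p\cdot p')E^\mu,
$$

as follows by writing the left side as $E^\mu(p\cdot p'-\not{p}'\not{p})$ and anticommuting $\not{p}'$ to the left. With Eq. (10) this becomes

$$
\hat s_+E^\mu=\gamma^{\mu\alpha\beta}q_\alpha n_\beta=\eta\,\gamma^{\mu\alpha\beta}q_\alpha N_\beta+2\gamma^{\mu\alpha\beta}q_\alpha k_{\perp\beta}.\tag{17}
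$$

Take $\mu$ transverse and use $\gamma^{\mu\alpha\beta}\propto\epsilon^{\mu\alpha\beta\nu}\gamma_\nu\gamma_5$.

In the last term of Eq. (17) the index $\nu$ points along $N$. Between HQET fields $\not{N}\gamma_5=(M_-s_+/q^2)\gamma_5$, so this term is proportional to $\langle\gamma_5k_\perp\rangle$ and vanishes.

In the first term $\nu$ is transverse, so Eq. (16) applies. The baryon spinors obey the corresponding identity $\bar u'\gamma^{\mu\alpha\beta}q_\alpha N_\beta u=s_+\bar u'\gamma_\perp^\mu u$. Therefore

$$
[E^\mu]_\perp=\frac{G_\perp}{\eta\,\hat G_\perp}\,\bar u'\gamma_\perp^\mu u .
$$

Insert this in the transverse part of $V^\mu$, and define

$$
D\equiv F_\perp-\frac1\eta\frac{\hat F_\perp}{\hat G_\perp}G_\perp .\tag{18}
$$

Then

$$
\hat F_+\kappa=\frac{3\hat s_+}{4m_+(w+1)}\,D .\tag{19}
$$

Finally we substitute Eqs. (2), (15) and (19) in Eq. (13). For this we use

$$
\begin{aligned}
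N\cdot T&=s_-H_+\,\bar u'u, & N\cdot V&=-\frac{M_+s_-}{q^2}F_+\,\bar u'u,\\
N\cdot T_5&=s_+H_+^5\,\bar u'\gamma_5u,\qquad & N\cdot A&=\frac{M_-s_+}{q^2}G_+\,\bar u'\gamma_5u .
\end{aligned}
$$

The tensor form factors are

$$
\boxed{\begin{aligned}
H_+&=\frac{R_+}{\chi}F_+-2\eta\,\omega\,\frac{\hat F_\perp}{\hat F_+}\,D,\\
H_\perp&=\chi\,\big(R_\perp F_\perp-\omega D\big),\\
H^5_+&=R^5_+\,G_+,\\
H^5_\perp&=R^5_\perp\,G_\perp .
\end{aligned}}\tag{20}
$$

The coefficients are regular at both ends of the physical region, so the relations extend there by continuity.

Equation (20) also obeys the two kinematic constraints in Eq. (4) exactly. At $w=1$ we have $G_+=G_\perp$ and $R_+^5=R_\perp^5$, so $H_+^5=H_\perp^5$. At $q^2=0$ we have $\eta=\chi$, $\omega=R_\perp$ and $\hat H_\perp=\hat H^5_\perp$, so $H_\perp=H^5_\perp$. Solving Eq. (4) for $f_1,\dots,f_4$ therefore introduces no spurious pole.

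We now determine the remainder. Let $\mathcal R$ be the difference between the two sides of any line of Eq. (20). Its heavy-quark expansion is

$$
\mathcal R=\sum_{j\ge0}\Big(\frac{\Lambda}{m_c}\Big)^j\mathcal R_j(w,z),
$$

where, at each order in $\alpha_s$, $\mathcal R_j$ has an expansion in $z$ and $\ln z$. The derivation above shows that $\mathcal R_0=\mathcal R_1=0$.

Now let $m_b\to\infty$ at fixed $m_c$ and $w$. Then $q/M\to v$ and $N\to2M'(v'-wv)$, which is orthogonal to $v$. The $C_2$ terms in Eq. (9) therefore drop out of $F_{+,\perp}$ and $G_{+,\perp}$. Moreover,

$$
i\sigma^{\mu\nu}v_\nu h=(v^\mu-\gamma^\mu)h,\qquad i\sigma^{\mu\nu}v_\nu\gamma_5h=(v^\mu+\gamma^\mu)\gamma_5h .
$$

Equation (9) thus yields the relations of Ref. [11],

$$
H_\lambda=\frac{C_T}{C_1}F_\lambda+O(1/m_b),\qquad H^5_\lambda=\frac{C_T}{C_1}G_\lambda+O(1/m_b),\tag{21}
$$

with no expansion in $1/m_c$.

The same argument applies to quark states. Hence all four ratios $R_\lambda$ and $R_\lambda^5$ equal $C_T/C_1+O(z)$, and $\omega,\omega_5=O(z)$. In addition $\chi=1+O(\Lambda/m_b)$, while $\eta$, $D$ and $\hat F_\perp/\hat F_+$ stay finite. Equation (20) therefore reduces to Eq. (21), and $\mathcal R=O(1/m_b)$ for any $m_c$. It follows that $\mathcal R_j=O(z)$ for every $j$, so

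$$
\mathcal R=O\Big(z\,\frac{\Lambda^2}{m_c^2}\Big)=O\Big(\frac{\Lambda^2}{m_bm_c}\Big).\tag{22}
$$

The individual form factors have corrections of order $1/m_c^2$, $1/m_c^3$ and so on, but these cancel in Eq. (20).

The order in Eq. (22) is attained. At zero recoil, $\bar c\sigma^{12}b-\bar c\gamma^3\gamma_5b$ equals $-2c_-^\dagger\sigma^3b_-$, where $Q_-=\boldsymbol\sigma\cdot\boldsymbol\pi\,Q_+/2m_Q$ are the lower spinor components. For the anti-triplet, $(\boldsymbol\sigma\cdot\boldsymbol\pi)\sigma^3(\boldsymbol\sigma\cdot\boldsymbol\pi)$ averages to $-\mu_\pi^2\sigma^3/3$, with $\mu_\pi^2=\langle\boldsymbol\pi^2\rangle$. Thus $H_+^5-G_+=\mu_\pi^2/6m_bm_c$ at tree level, in agreement with Ref. [7].

The spin-$3/2$ final states $\Sigma_c^*$, $\Xi_c^*$ and $\Omega_c^*$ require no new function. Equation (13) holds for them with their own $M'$, $V$ and $A$. Setting $\bar B'_\mu=\bar u'_\mu$ in Eq. (14), and using $\bar u'_\mu\gamma^\mu=\bar u'\cdot v'=0$, we obtain

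$$
\begin{aligned}
\langle k_\perp^\lambda\rangle&=\tfrac{\kappa}{\sqrt3}\big[(w+1)\bar u_\perp'^\lambda+(v\cdot\bar u')\gamma_\perp^\lambda\big]\gamma_5u,\quad & \langle\not{k}_\perp\rangle&=\tfrac{\kappa}{\sqrt3}\,(v\cdot\bar u')\gamma_5u,\\
\langle\gamma_5k_\perp^\lambda\rangle&=\tfrac{\kappa}{\sqrt3}\big[(w-1)\bar u_\perp'^\lambda-(v\cdot\bar u')\gamma_\perp^\lambda\big]u, & \langle\not{k}_\perp\gamma_5\rangle&=-\sqrt3\,\kappa\,(v\cdot\bar u')u .
\end{aligned}\tag{23}
$$

Here the phases of the states are those of $B_\nu$, and $\kappa$ is taken from Eq. (19) for the spin-$1/2$ channel at the same $w$. Since $\omega_5$ vanishes at $s_-=0$, Eq. (13) has no pole there.

Equations (13), (19) and (23) determine $T^\mu$ and $T_5^\mu$, and hence all six tensor form factors of these channels for $q^2>0$. As $m_b\to\infty$ the $\kappa$ terms are suppressed by $z$, and Eq. (13) reduces to the operator relations that follow from Eq. (9). The remainder is therefore again of the order in Eq. (22).

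At order $\alpha_s^0$ the spin-$1/2$ result can be written with baryon masses only, if $F_0$ is allowed as an input. All hatted form factors then equal one. The Gordon identity gives $N\cdot T=\eta N^2[1]-m_+N\cdot V$, and $q\cdot V=m_-[1]$ gives $[1]=F_0\,\bar u'u$. Together with the second line of Eq. (20), this yields

$$
H_+=\frac{m_+M_+F_+-\sqrt{s_+\hat s_+}\,F_0}{q^2},\qquad H_\perp=\frac{q^2F_\perp+\sqrt{s_+\hat s_+}\,G_\perp}{m_+M_+}.
$$

The identity $(m_+M_+-q^2)^2-s_+\hat s_+=4q^2\bar\Lambda^2$ lets us replace the square root by $m_+M_+-q^2$. The differences $F_+-F_0$ and $F_\perp-G_\perp$ vanish at leading order, so in their coefficients we may set $m_+=M_+$. We obtain

$$
H_+=F_0+\frac{M_+^2}{q^2}(F_+-F_0),\qquad H_\perp=G_\perp+\frac{q^2}{M_+^2}(F_\perp-G_\perp),\qquad H^5_\lambda=G_\lambda .\tag{24}
$$

These relations also reduce to Eq. (21), so the estimate (22) applies to their power corrections. In the basis of Ref. [2] they read

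$$
\begin{aligned}
f_1&=G_1+\frac{q^2}{MM_-}G_2, & f_2&=\frac{2M'}{M_-}G_2-\frac{M}{M_+}\Delta,\\
f_3&=-\frac{2M'}{M_-}G_2+\frac{M'}{M_+}\Delta,\qquad & f_4&=\frac{2M'}{M_-}(G_2-F_3),
\end{aligned}\tag{25}
$$

where $\Delta=F_1-G_1-(M_+F_2+M_-G_2)/M$.

To use Eq. (20) beyond tree level we need the quark form factors. Their one-loop values are known [20], and we recompute the required ratios in a compact form. Let $a=\alpha_s/3\pi$, $\bar x=1-x$ and $p_x=xp+\bar xp'$. In $d=4-2\epsilon$ dimensions write $\gamma^\alpha\Gamma\gamma_\alpha=c_\Gamma\Gamma$. Apart from a multiple of $\Gamma$ that is the same for every current, the vertex correction is

$$
a\int_0^1\!dx\,\bigg[\frac{c_\Gamma^2}{4}\Big(\frac1\epsilon+1-\ln\frac{p_x^2}{\mu^2}\Big)\Gamma-\frac{2xm_b\,\Gamma\not{p}'+2\bar xm_c\not{p}\,\Gamma}{p_x^2}-\frac{\gamma^\alpha\not{p}_x\Gamma\not{p}_x\gamma_\alpha}{2p_x^2}\bigg].
$$

The tensor current is renormalized in the $\overline{\rm MS}$ scheme at the scale $\mu$. After use of the Dirac equations, the vertices are

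$$
\begin{aligned}
\gamma^\mu&\to\big[1+a(2I-L)\big]\gamma^\mu+a\int_0^1\!dx\,\frac{2(xm_b+\bar xm_c)p_x^\mu-4xm_bp'^\mu-4\bar xm_cp^\mu}{p_x^2},\\
i\sigma^{\mu\nu}&\to(1-2aI)\,i\sigma^{\mu\nu}+4a\int_0^1\!dx\,\frac{xm_b\gamma^{[\mu}p'^{\nu]}-\bar xm_c\gamma^{[\mu}p^{\nu]}}{p_x^2}.
\end{aligned}
$$

The axial vertex follows from $m_b\to-m_b$. With $\hat w=(m_b^2+m_c^2-q^2)/2m_bm_c$ and $\ell=\ln(m_b/m_c)$, the integrals needed are

$$
\begin{aligned}
I&\equiv\int_0^1\!dx\,\frac{m_bm_c}{p_x^2}=\frac{\ln(\hat w+\sqrt{\hat w^2-1})}{\sqrt{\hat w^2-1}},\\
J_\pm&\equiv\frac{\hat s_\pm}{m_\pm}\int_0^1\!dx\,\frac{xm_b\pm\bar xm_c}{p_x^2}=\frac{\hat s_\pm}{q^2}\Big[\frac{m_\mp}{m_\pm}\ell-(\hat w\mp1)I\Big],\\
L&\equiv2+\int_0^1\!dx\,\ln\frac{p_x^2}{\mu^2}=\ln\frac{m_bm_c}{\mu^2}+\frac{m_+m_-\ell-2m_bm_c(\hat w^2-1)I}{q^2}.
\end{aligned}\tag{26}
$$

Projection on the helicity basis gives

$$
\begin{aligned}
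R_+&=1+a(L+J_+), & R_\perp&=1+a(L-2J_+), & \hat F_\perp/\hat F_+&=1+aJ_+,\\
R^5_+&=1+a(L+J_-),\quad & R^5_\perp&=1+a(L-2J_-),\quad & \hat F_\perp/\hat G_\perp&=1+4aI .
\end{aligned}\tag{27}
$$

The ratio $\hat G_+/\hat G_\perp=1-aJ_-$ completes the input for the spin-$3/2$ channels. As $z\to0$, $J_\pm\to0$ and $L\to\ln(m_b^2/\mu^2)$. All four ratios $R$ then coincide, as Eq. (21) requires.

## IV. Numerical analysis

The numbers in this section come from substituting published inputs in the formulas above. We take the baryon masses and $m_c=1.4$ GeV from Ref. [2], so that $m_b=m_c+M_-$. Uncertainties of the inputs are not propagated.

For $\Omega_b\to\Omega_c$ we have $\bar\Lambda=1.3$ GeV. The natural size of the error is $\bar\Lambda/2m_c=0.46$ in the symmetry limit and $(\bar\Lambda/2m_c)^2=0.21$ in a first-order parametrization. For Eq. (20) it is $\bar\Lambda^2/4m_bm_c=0.06$. These are power-counting estimates and not bounds.

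With $\alpha_s=0.26$ and $\mu=4.2$ GeV, the relations for this channel at zero recoil are

$$
H_+=1.53F_+-0.84F_\perp+1.46G_\perp,\qquad H_\perp=0.23F_\perp+0.77G_\perp,\qquad H^5_{+,\perp}=1.035\,G_\perp .\tag{28}
$$

Reference [2] lists SM and tensor form factors computed in the same model, which provides a test at $q^2=0$. The model has no hard-gluon corrections, so we use the tree-level relations. Table I shows one charge state for each isospin multiplet.

**Table I.** Tensor form factors at $q^2=0$. The first row of each pair is Eq. (25), with the SM form factors of Ref. [2] as input. The second row is the direct calculation of Ref. [2], with its errors added in quadrature. The last column is $f_4$ with $H_+$ taken from Eq. (20), which does not use $F_3$.

| channel | method | $f_1$ | $f_2$ | $f_3$ | $f_4$ | $f_4$, Eq. (20) |
|---|---|---|---|---|---|---|
| $\Lambda_b^0\to\Lambda_c^+$ | relation | 0.625 | −0.134 | 0.050 | −0.029 | −0.005 |
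| | direct | 0.649(82) | −0.167(178) | 0.105(167) | −0.042(162) | |
| $\Xi_b^0\to\Xi_c^+$ | relation | 0.620 | −0.143 | 0.051 | −0.024 | 0.011 |
| | direct | 0.651(90) | −0.214(225) | 0.140(213) | −0.069(207) | |
| $\Sigma_b^+\to\Sigma_c^{++}$ | relation | −0.197 | 0.101 | −0.077 | 0.452 | 0.465 |
| | direct | −0.196(21) | 0.057(60) | −0.056(52) | 0.401(55) | |
| $\Xi_b'^0\to\Xi_c'^+$ | relation | −0.197 | 0.074 | −0.055 | 0.427 | 0.455 |
| | direct | −0.203(22) | 0.070(75) | −0.066(65) | 0.434(67) | |
| $\Omega_b^-\to\Omega_c^0$ | relation | −0.184 | 0.076 | −0.052 | 0.428 | 0.448 |
| | direct | −0.190(22) | 0.074(79) | −0.066(69) | 0.427(72) | |

Equation (25) reproduces all twenty values within the quoted errors. For $\Xi_b'$ and $\Omega_b$ the largest difference is $0.014$. The two determinations of $f_4$, which differ only at second order, agree to better than $0.04$.

A model-independent test is available for $\Lambda_b\to\Lambda_c$. At zero recoil the nominal lattice fit of Ref. [3] gives $F_+=1.127$, $F_\perp=1.49$ and $G_+=G_\perp=0.904$. Table II compares the resulting predictions with the lattice tensor form factors [4].

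**Table II.** $\Lambda_b\to\Lambda_c$ at zero recoil, with $\alpha_s=0.26$ and $\mu=4.2$ GeV. The lattice errors are those of the higher-order fit of Ref. [4] and include a common 4% normalization uncertainty.

| | $H_+$ | $H_\perp$ | $H^5_{+,\perp}$ |
|---|---|---|---|
| static relations, Eq. (21) | 1.13 | 1.50 | 0.91 |
| Eq. (20) | 1.48 | 1.05 | 0.94 |
| lattice QCD | 1.35(8) | 0.98(5) | 0.89(4) |

The predictions lie 5–10% above the lattice central values. A tension in the overall normalization was also noted in Ref. [6]. The ratios $H_+/H^5_+=1.58$ and $H_\perp/H_+^5=1.12$ do not depend on this normalization, and the lattice values are $1.52$ and $1.10$.

The first relation in Eq. (24) does less well. With the lattice value $F_0=0.99$ it gives $H_+\simeq1.8$. Its factor $M_+^2/q^2=5.6$ magnifies both the omitted terms and the errors of the input, so Eq. (20) is the better choice for $H_+$.

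## V. Summary

We have expressed the four tensor form factors of the sextet transitions $\Sigma_b\to\Sigma_c$, $\Xi_b'\to\Xi_c'$ and $\Omega_b\to\Omega_c$ through the four SM form factors that govern decays to light leptons. The relations, Eq. (20), hold at each physical $q^2$ and to all orders in $\alpha_s$, with a remainder of order $\Lambda^2/m_bm_c$. They need no quark model and no separate extrapolation of the tensor form factors. They also hold for the anti-triplet, and Eqs. (13), (19) and (23) extend them to the spin-$3/2$ final states.

The SM form factors must still be supplied by experiment, lattice QCD or another calculation. Once they are, a tensor interaction in these decays can be analyzed to this accuracy with no further hadronic function.

## References

[1] Y. Amhis et al. (HFLAV), arXiv:2206.07501.

[2] H. Liu, W. Wang and Z.-P. Xing, arXiv:2305.01168.

[3] W. Detmold, C. Lehner and S. Meinel, Phys. Rev. D 92, 034503 (2015), arXiv:1503.01421.

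[4] A. Datta, S. Kamali, S. Meinel and A. Rashed, JHEP 08 (2017) 131, arXiv:1702.02243.

[5] A. F. Falk and M. Neubert, Phys. Rev. D 47, 2982 (1993), hep-ph/9209269.

[6] F. U. Bernlochner, Z. Ligeti, D. J. Robinson and W. L. Sutcliffe, Phys. Rev. D 99, 055008 (2019), arXiv:1812.07593.

[7] F. U. Bernlochner, M. Papucci and D. J. Robinson, arXiv:2312.07758.

[8] N. Isgur and M. B. Wise, Nucl. Phys. B 348, 276 (1991); H. Georgi, Nucl. Phys. B 348, 293 (1991).

[9] C. G. Boyd and D. E. Brahm, Phys. Lett. B 254, 468 (1991).

[10] M. Sutherland, hep-ph/9311287; D. Ebert, R. N. Faustov and V. O. Galkin, hep-ph/0604017; J. Lu, G.-L. Yu, D.-Y. Chen, Z.-G. Wang and B. Wu, arXiv:2602.04311.

[11] N. Isgur and M. B. Wise, Phys. Rev. D 42, 2388 (1990).

[12] B. Grinstein and D. Pirjol, hep-ph/0201298.

[13] M. Tanaka and R. Watanabe, arXiv:1212.1878.

[14] P. Cho and B. Grinstein, hep-ph/9204237.

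[15] M. Neubert, hep-ph/9307216.

[16] T. Feldmann and M. W. Y. Yip, Phys. Rev. D 85, 014035 (2012).

[17] M. Luke and A. V. Manohar, Phys. Lett. B 286, 348 (1992).

[18] E. Eichten and B. Hill, Phys. Lett. B 234, 511 (1990); D. J. Broadhurst and A. G. Grozin, Phys. Rev. D 52, 4082 (1995).

[19] S. Weinberg, Phys. Rev. 112, 1375 (1958).

[20] F. U. Bernlochner, Z. Ligeti, M. Papucci and D. J. Robinson, arXiv:1703.05330, and references therein.
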